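\documentclass[letterpaper]{amsart}
\usepackage[letterpaper,left=1.5in,right=1.5in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hoh}{H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Bscr}{\mathscr{B}}
\newcommand{\Cscr}{\mathscr{C}}
\newcommand{\Oscr}{\mathscr{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of prime decomposition for the index]{A short proof of prime decomposition for the index of a Brauer class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
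We give a short proof of the theorem of Antieau and Williams that the index of a Brauer class on a connected locally ringed topos is the product of the indices of its primary components. Only tensor products, opposite algebras and exterior powers are used.

\vspace{10pt}
\noindent Mathematics Subject Classification 2020. Primary: 14F22, 16K50.
\end{abstract}

\maketitle

\section{Introduction}

Every class $\alpha$ in the Brauer group of a field contains a unique central division algebra $D$, and the degree of $D$ is called the index of $\alpha$. A classical theorem writes $D$ as a tensor product of division algebras of pairwise coprime prime-power degrees, one for each primary component of $\alpha$; see \cite[Proposition 4.5.16]{GS}. Questions about the index can therefore be studied one prime at a time.

Now let $(X,\Oscr_X)$ be a connected locally ringed topos. An \emph{Azumaya algebra} of \emph{degree} $n\geq 1$ is an $\Oscr_X$-algebra locally isomorphic to $\mathrm{M}_n(\Oscr_X)$. Such algebras are classified by $\Hoh^1(X,\PGL_n)$, and the Brauer class $[\Ascr]$ is the image of $\Ascr$ under the coboundary map to $\Hoh^2(X,\Gm)$. These classes form the torsion group $\Br(X,\Oscr_X)$, and
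\begin{equation}\label{eq:basic}
\begin{aligned}
{}[\Ascr\otimes\Bscr]&=[\Ascr]+[\Bscr], &\qquad \deg(\Ascr\otimes\Bscr)&=\deg(\Ascr)\deg(\Bscr),\\
{}[\Ascr^{\op}]&=-[\Ascr], & \deg(\Ascr^{\op})&=\deg(\Ascr).
\end{aligned}
\end{equation}
See \cite[Section V.4]{Giraud} for these foundations. The \emph{period} $\per(\alpha)$ of a class is its order, and its \emph{index} is
\[
\ind(\alpha)=\gcd\{\deg(\Ascr) : [\Ascr]=\alpha\}.
\]

Antieau and Williams showed in \cite{AW15} that the period and the index have the same prime divisors. They also found that the tensor decomposition of division algebras does not extend to Azumaya algebras (see the introduction of \cite{AW17}), but that its numerical consequence does. Our purpose is to give a simpler proof of this last result.

\begin{theorem}[{\cite[Theorem 3]{AW17}}]\label{thm:main}
Let $(X,\Oscr_X)$ be a connected locally ringed topos. Suppose that $\alpha=\alpha_1+\cdots+\alpha_t$ in $\Br(X,\Oscr_X)$, where $\per(\alpha_i)$ is a power of $p_i$ and the primes $p_1,\dots,p_t$ are distinct. Then
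\[
\ind(\alpha)=\ind(\alpha_1)\cdots\ind(\alpha_t).
\]
Moreover, $\ind(\alpha_i)$ is a power of $p_i$ for each $i$.
\end{theorem}

The last assertion is from \cite{AW15}. We do not assume it; it is proved here along with the product formula.

The only earlier proof of the formula known to us is the one in \cite{AW17}. It compares the $p_i$-adic valuations of $\ind(\alpha)$ and $\ind(\alpha_i)$. For one inequality, it takes from \cite{AW15} an algebra $\Cscr$ of class $\alpha-\alpha_i$ and degree prime to $p_i$, and tensors with $\Cscr$. The work lies in the other inequality, which is obtained from a symmetric power of large, carefully chosen exponent, whose dimension is controlled by Kummer's theorem on carries.

Our observation is that the second inequality follows by tensoring with $\Cscr^{\op}$. This removes the Schur modules and symmetric powers, the lemma that selects the exponent, and Kummer's theorem. It remains only to construct $\Cscr$. We do that in a few lines with a tensor power of an exterior power, a device due to Antieau and Williams \cite[proofs of Lemma 5 and Theorem 6]{AW15}. Since we work at a single prime, their construction of direct sums of Azumaya algebras is not needed either.

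As in \cite{AW17}, the theorem controls the indices of the multiples of a class. We include a short deduction, so that the second main result of that paper is recovered as well. Over a field, see Saltman \cite[Theorem 5.5]{Saltman}. We set $\binom{d}{m}=0$ unless $0\leq m\leq d$.

\begin{theorem}[{\cite[Theorem 4]{AW17}}]\label{thm:multiples}
Let $\alpha$ be a Brauer class of index $d$ on a connected locally ringed topos, and let $m$ be an integer. Then:
\begin{enumerate}
\item $\ind(m\alpha)$ divides $\gcd\bigl(\binom{d}{m},d\bigr)$;
\item $\ind(m\alpha)=d$ if $\gcd(m,d)=1$;
\item $\ind(m\alpha)$ divides $d/\gcd(m,d)$.
\end{enumerate}
\end{theorem}

Neither theorem requires a hypothesis on the characteristic or a finiteness condition on $X$. Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main} and does not depend on Section~\ref{sec:multiples}. Throughout, $v_p$ denotes the $p$-adic valuation.

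\section{Proof of Theorem~\ref{thm:multiples} assuming Theorem~\ref{thm:main}}\label{sec:multiples}

If $\Ascr$ has degree $n$ and class $\alpha$, and $1\leq r\leq n$, then Lemma~\ref{lem:exterior} below provides an algebra $\lambda^r\Ascr$ of degree $\binom{n}{r}$ and class $r\alpha$. Since $\lambda^n\Ascr$ has degree $1$, we have $n\alpha=0$. This holds for every representative, so $d\alpha=0$.

\begin{proof}[Proof of Theorem~\ref{thm:multiples}]
We begin with (3). By Theorem~\ref{thm:main}, both $\ind(m\alpha)$ and $d/\gcd(m,d)$ are the products of the corresponding numbers for the primary components of $\alpha$. We may therefore assume that $\per(\alpha)$ is a power of a prime $p$. Then $d=p^s$ and $\ind(m\alpha)$ are powers of $p$ as well. Changing $m$ modulo $d$ affects neither $m\alpha$ nor $\gcd(m,d)$, so we may also assume that $1\leq m\leq p^s$.

Choose a representative $\Ascr$ of $\alpha$ whose degree $n$ satisfies $v_p(n)=s$. Then $m\alpha$ is represented by $\lambda^m\Ascr$, which has degree
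\[
\binom{n}{m}=\frac{n}{m}\prod_{j=1}^{m-1}\frac{n-j}{j}.
\]
For $0<j<p^s$ we have $v_p(j)<v_p(n)$, and hence $v_p(n-j)=v_p(j)$. Thus
\[
v_p(\ind(m\alpha))\leq s-v_p(m)=v_p\bigl(d/\gcd(m,d)\bigr),
\]
which proves (3).

Now let $\alpha$ and $m$ be arbitrary again. The identity $m\binom{d}{m}=d\binom{d-1}{m-1}$ shows that $d/\gcd(m,d)$ divides $\binom{d}{m}$, so (3) implies (1). For (2), choose $m'$ with $m'm\equiv 1\pmod d$. Then $\alpha=m'(m\alpha)$, so each of $\alpha$ and $m\alpha$ is a multiple of the other. By (3), their indices divide each other.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Besides \eqref{eq:basic}, we need one standard construction. It appears in \cite{AW15} and, over a field, in \cite[\S 10.A]{KMRT}.

\begin{lemma}\label{lem:exterior}
If $\Ascr$ is an Azumaya algebra of degree $n$ and $1\leq r\leq n$, then there is an Azumaya algebra $\lambda^r\Ascr$ of degree $N=\binom{n}{r}$ and class $r[\Ascr]$.
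\end{lemma}

\begin{proof}
The group $\GL_n$ acts on the free module $\bigwedge^r(\Oscr_X^n)$ of rank $N$, and a scalar $x$ acts as $x^r$. This gives a map of central extensions
\[
\xymatrix{
1\ar[r] & \Gm\ar[r]\ar[d]^{x\mapsto x^r} & \GL_n\ar[r]\ar[d] & \PGL_n\ar[r]\ar[d] & 1\\
1\ar[r] & \Gm\ar[r] & \GL_N\ar[r] & \PGL_N\ar[r] & 1.
}
\]
Let $\lambda^r\Ascr$ be the image of $\Ascr$ in $\Hoh^1(X,\PGL_N)$. By naturality of the coboundary \cite[Section IV.4.2]{Giraud}, its class is the image of $[\Ascr]$ under the endomorphism of $\Hoh^2(X,\Gm)$ induced by $x\mapsto x^r$. That endomorphism is multiplication by $r$, because $\Hoh^2(X,-)$ is an additive functor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a prime $p$, and let $\gamma$ be any class of period prime to $p$. Choose a representative $\Bscr$ of $\gamma$ and write $\deg(\Bscr)=q\ell$, where $q\geq 1$ is a power of $p$ and $p\nmid\ell$. Comparing coefficients of $x^q$ in $(1+x)^{q\ell}\equiv(1+x^q)^\ell\pmod p$ gives
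\begin{equation}\label{eq:binomial}
\binom{q\ell}{q}\equiv\ell\not\equiv 0\pmod p.
\end{equation}
Choose $k\geq 1$ with $kq\equiv 1\pmod{\per(\gamma)}$. Then $\Cscr=(\lambda^q\Bscr)^{\otimes k}$ has class $kq\gamma=\gamma$, and its degree $\binom{q\ell}{q}^k$ is prime to $p$.

Let $\beta$ be any class. Tensoring with $\Cscr$ takes representatives of $\beta$ to representatives of $\beta+\gamma$, and tensoring with $\Cscr^{\op}$ takes representatives of $\beta+\gamma$ to representatives of $\beta$. Neither operation changes the $p$-adic valuation of the degree. Since the valuation of a greatest common divisor is the minimum of the valuations,
\begin{equation}\label{eq:invariance}
v_p(\ind(\beta+\gamma))=v_p(\ind(\beta))\qquad\text{whenever }p\nmid\per(\gamma).
\end{equation}

Taking $\beta=0$ shows that $v_p(\ind(\alpha_i))=0$ when $p_i\neq p$, so $\ind(\alpha_i)$ is a power of $p_i$. By \eqref{eq:invariance} again, we may delete from $\alpha$ every summand $\alpha_i$ with $p_i\neq p$ without changing $v_p(\ind(\alpha))$. Hence $\ind(\alpha)$ and $\ind(\alpha_1)\cdots\ind(\alpha_t)$ both have $p$-adic valuation $v_p(\ind(\alpha_j))$ if $p=p_j$, and both have valuation $0$ if $p$ is none of the $p_j$. As $p$ was arbitrary, they are equal.
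\end{proof}

\section{Examples}

The same idea gives an explicit representative for each primary component. Let $\Ascr$ have class $\alpha$ and degree $n=q\ell$, where $q$ is a power of $p$ and $p\nmid\ell$, and now write $\alpha_p$ for the $p$-primary component of $\alpha$. Since $n\alpha=0$, the integer $q$ kills $\alpha_p$ and $\ell$ kills $\alpha-\alpha_p$. Choose $0\leq k<\ell$ with $1+kq\equiv 0\pmod\ell$. Then
\[
\Ascr\otimes(\lambda^q\Ascr)^{\otimes k}
\]
has class $(1+kq)\alpha=\alpha_p$. By \eqref{eq:binomial}, its degree $n\binom{n}{q}^k$ has the same $p$-adic valuation as $n$.

Consider the example of \cite[Section 4]{AW17}, where $n=36$ and $\alpha_2$ and $\alpha_3$ have periods $4$ and $9$. It is noted there that $\lambda^9\Ascr$ and $\lambda^{27}\Ascr$, of classes $\pm\alpha_2$, have degrees divisible by $16$, and so do not show that $\ind(\alpha_2)$ divides $4$. A tensor product of different exterior powers does show it: the algebra
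\[
\Ascr\otimes\lambda^4\Ascr\otimes\lambda^4\Ascr
\]
has class $9\alpha=\alpha_2$ and degree $36\cdot 58905^2\approx 1.2\times 10^{11}$, which is $4$ times an odd number. For comparison, the general procedure of \cite{AW17} uses the $513$th symmetric power, of degree about $2.3\times 10^{55}$. Our representative is not minimal, since the ninth symmetric power, of degree about $7.1\times 10^{8}$, is observed there to work in this particular case.

At the prime $3$ it is more economical to use an opposite algebra. The algebra $\Ascr\otimes(\lambda^9\Ascr)^{\op}$ has class $-8\alpha=\alpha_3$, and its degree $36\binom{36}{9}$ is divisible by $9$ but not by $27$. Hence $\ind(\alpha_3)$ divides $9$.

\begin{thebibliography}{9}

\bibitem{AW15}
B.~Antieau and B.~Williams, \emph{The prime divisors of the period and index of a Brauer class}, J. Pure Appl. Algebra \textbf{219} (2015), 2218--2224; arXiv:1403.3770.

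\bibitem{AW17}
B.~Antieau and B.~Williams, \emph{Prime decomposition for the index of a Brauer class}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), no.~1; arXiv:1510.03767. Numbering refers to the arXiv version.

\bibitem{GS}
P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge Studies in Advanced Mathematics, vol.~101, Cambridge University Press, 2006.

\bibitem{Giraud}
J.~Giraud, \emph{Cohomologie non ab\'elienne}, Grundlehren der mathematischen Wissenschaften, vol.~179, Springer-Verlag, 1971.

\bibitem{KMRT}
M.-A.~Knus, A.~Merkurjev, M.~Rost, and J.-P.~Tignol, \emph{The book of involutions}, Colloquium Publications, vol.~44, American Mathematical Society, 1998.

\bibitem{Saltman}
D.~J.~Saltman, \emph{Lectures on division algebras}, CBMS Regional Conference Series in Mathematics, vol.~94, American Mathematical Society, 1999.

\end{thebibliography}

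\end{document}
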